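\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\BE}{\begin{equation}}
\newcommand{\EE}{\end{equation}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\res}[1]{\medskip\noindent{\bf Result #1.}}
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{{\normalsize \bf Optimal inhibition of acoustic radiation by layered structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Radiation from a source at the center of a spherically or
cylindrically layered structure is studied for arbitrary arrangements of
the layers. Random layers are known to reduce the radiation exponentially.
Here the shortest localization length $N_0$ that any arrangement can have
is found exactly. Let $e^{2\sigma}$ be the impedance ratio of the
materials. If the inhibition must hold throughout a band of relative
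half-width $\eta$, with finitely many frequencies excepted, the optimum is
given by $\cosh(1/N_0)=\cosh\sigma\cos(\pi\eta/2)$, and quarter-wave layers
attain it. In bands too wide for this equation to have a solution, the
integrated power stays above a positive constant, whatever the number and
positions of the layers. If the inhibition must hold at almost every
frequency of the whole spectrum, the optimum is $1/N_0=\ln\cosh\sigma$, and
a random structure attains it. The results are the same in both geometries
and give design limits for acoustic resonators.
\end{abstract}

\section*{\small \bf INTRODUCTION}

The power that a source emits depends on its surroundings. Concentric
layers can reduce this power by many orders of magnitude, which makes them
useful for resonators and for sound insulation. A designer with given
materials needs to know how much reduction each layer can provide, and over
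how wide a range of frequencies.

Periodic layers have been studied most. The attenuation of a quarter-wave
stack is classical \cite{Yeh}. Osting showed that this stack has the
largest first gap-to-midgap ratio among periodic media of bounded contrast
\cite{Osting} (see also \cite{OW}), and Shmuel and Band optimized the gap
widths of two-phase laminates \cite{SB}. For general structures there are
bounds. Strekha {\it et al.} \cite{Strekha} bounded the emission averaged
over a Lorentzian-like window, and their numerical optimization of lossless
cylinders converged to quarter-wave layers. Kats \cite{Kats} recently
bounded the thickness of planar broadband mirrors by a sum rule, and his
optimized designs are about twice as thick as the bound or more. An exact
optimum for a small stack at two frequencies is given in \cite{Han}.

Random layers offer another route, since waves in one-dimensional random
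media are localized \cite{Furst}. For planar stacks with uniformly random
phases the localization length is known in closed form \cite{ATAF,BK}. Ye
and Luan \cite{YL} placed a source inside randomly layered spheres and
cylinders. From transfer matrix computations they concluded that the
radiation is inhibited at all frequencies, with an intensity proportional
to $e^{-2N/N_0}$ for $N$ interfaces. Their localization length $N_0$ depends
strongly on frequency and is nearly the same in the two geometries.

In this article we determine the best that any layering can do in that
problem, whether it is periodic, random or neither. The answer depends on
the meaning of ``all frequencies''. If only finitely many frequencies of a
band may be excepted, every successful structure is matched or outperformed,
to leading order and at every frequency of the band, by a quarter-wave
structure that has no more interfaces and no longer travel time. This gives
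the optimal $N_0$ in closed form for every contrast and bandwidth. The two
ends of the formula are the classical midgap attenuation and Osting's gap
ratio, now without any assumption of periodicity. Wider bands cannot be
blocked at all, so the conclusion of \cite{YL} does not hold literally. If a
set of frequencies of zero measure may be excepted, one random structure
works over the whole spectrum, and we prove that its localization length
cannot be improved. For the materials of \cite{YL} the two optima are
$N_0=1.62$ on the band tabulated there and $N_0=4.48$ on the whole spectrum.
The random structures in that table have $N_0\ge7.7$ at the lower edge of
the band.

\section{\small \bf FORMULATION OF THE PROBLEM}

A unit source lies at the center of a fluid cavity of radius $R_1$ and
density $\rho_1$, in $d=2$ or $3$ dimensions. The cavity is coated with
homogeneous, lossless and nondispersive fluid layers, with interfaces at
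$R_1<R_2<\cdots$ and $R_N\to\infty$. In the coating the sound speed $c(r)$
lies between fixed positive bounds, and the impedance $Z=\rho c$ lies
between $Z_-$ and $Z_+>Z_-$. The thicknesses and the number of different
fluids are arbitrary. We put
\BE
\sigma=\tfrac12\ln(Z_+/Z_-),\qquad Z_0=\sqrt{Z_+Z_-},\qquad
z=Z/Z_0,\qquad \nu=(d-1)/2,
\EE
so that $e^{-\sigma}\le z\le e^\sigma$ in the coating.

The structure with $N$ interfaces is obtained by filling $r>R_N$ with the
surrounding fluid, which obeys the same bounds. The pressure there is
$A_{out}G(kr)$, where $G=i\pi H_0^{(1)}(kr)$ for $d=2$ and $G=e^{ikr}/r$ for
$d=3$. As in \cite{YL}, the transmission coefficient is
$\TR_N(\omega)=|A_{out}|$. The inhibition rate of the coating is
\BE
\lambda(\omega)=\frac1{N_0}=\liminf_{N\to\infty}\frac1N\ln\frac1{\TR_N(\omega)}.
\EE
For a band $0<a\le\omega\le b$ we define
\BE
\eta=\frac{b-a}{b+a},\qquad \eta_c=\frac2\pi\arcsin(\tanh\sigma).
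\EE
The results will involve the continuous even function
\BE
\Gamma(t)=\begin{cases}
\operatorname{arccosh}\,[\cosh\sigma\cos(\pi t/2)], & |t|\le\eta_c,\\
0,& |t|>\eta_c.\end{cases}
\EE
Constants $C$ may depend on the cavity, the material bounds and the band.
Unless stated otherwise, they do not depend on the coating, on $N$ or on
$r$. We write $A\asymp B$ when $1/C\le A/B\le C$.

\medskip\noindent{\it Amplitude and phase.}
Let $u(r,\omega)$ be the regular solution of
\BE
Hu\equiv-\frac1w\Big(\frac{r^{d-1}}{\rho}u'\Big)'=\omega^2u,\qquad
w=\frac{r^{d-1}}{\rho c^2},\qquad u(0)=1.
\EE
The variables $X=r^\nu u$ and $Y=-Z_0r^\nu u'/(\omega\rho)$ are continuous
at the interfaces. With a dot denoting the derivative in the travel time,
$d\tau=dr/c$, they satisfy
\BE
\dot X=qX-\omega zY,\qquad \dot Y=-qY+\omega X/z,\qquad q=\nu c/r.
\label{XY}
\EE
The curvature enters only through $q$. For real $\omega$ write
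$\xi=X+iY=e^{L+i\phi}$, with $\phi$ continuous in $r$ and
$|\phi(R_1)|\le\pi$. Then
\begin{align}
\dot L&=\omega(z^{-1}-z)\sin\phi\cos\phi+q\cos2\phi,\label{L}\\
\dot\phi&=\omega(z^{-1}\cos^2\phi+z\sin^2\phi)-q\sin2\phi.\label{phi}
\end{align}
Put $T=\int_{R_1}^rd\tau$ and $\Lambda=1+\ln(r/R_1)$. Since
$\int q\,d\tau\le\nu\Lambda$, Eq.~(\ref{phi}) gives
\BE
\phi\ge r/C-C.\label{grow}
\EE

If $p$ is the field of the source, the quantity $r^{d-1}(up'-u'p)/\rho$ is
independent of $r$. At the origin it equals $-(4-d)/\rho_1$. Outside the
structure it equals $A_{out}(k/\rho)\,r^\nu(XG'+zYG)$, where $G'$ is the
derivative with respect to $kr$. The functions $r^\nu G$ and $r^\nu G'$ are
bounded for $r\ge R_1$, and $r^{2\nu}\,{\rm Im}(\bar GG')$ is a nonzero
constant. Since $X$ and $Y$ are real, it follows that
\BE
\TR_N\asymp|\xi(r)|^{-1}\quad(r\ge R_N),\qquad
\ln(1/\TR_N)=L(R_N)+O(1).\label{TR}
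\EE

We also use the local amplitude $\zeta=x+iy=|\zeta|e^{i\theta}$, with
$x=X/\sqrt z$ and $y=\sqrt z\,Y$. Here $|\zeta|\asymp|\xi|$, and $\theta$ is
taken in the same quadrant as $\phi$. Inside a layer
$d\ln\zeta/d\tau=i\omega+qe^{-2i\theta}$. Substitute
$1=(\dot\theta+q\sin2\theta)/\omega$ in the last term and integrate by
parts. Over any part of a layer that starts at radius $r$ and lasts a time
$t$, this gives
\BE
\Delta\ln\zeta=i\omega t+O\big(1/(\omega r)\big),\label{layer}
\EE
uniformly in $t$ and in $\omega>0$. At an interface where $z$ changes to
$z'$, put $\sigma'=\frac12\ln(z/z')$, so that $|\sigma'|\le\sigma$. Then
$x\to e^{\sigma'}x$ and $y\to e^{-\sigma'}y$, and $\zeta$ is multiplied by
\BE
e^{l+i\psi}=\cosh\sigma'+e^{-2i\theta}\sinh\sigma',\qquad|\psi|<\pi/2.
\label{jump}
\EE

\medskip\noindent{\it The range of gain and phase shift.}
Equation (\ref{jump}) states that
$|e^{l+i\psi}-\cosh\sigma'|^2=\sinh^2\sigma'$, which is the same as
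$\cosh l=\cosh\sigma'\cos\psi$. Each interface therefore contributes a point
of the set
\begin{align}
K&=\{(l,\psi):\ |\psi|\le\pi/2,\ \cosh l\le\cosh\sigma\cos\psi\}\nonumber\\
&=\{(l,\psi):\ |\psi|\le\pi\eta_c/2,\ |l|\le\Gamma(2\psi/\pi)\}.
\end{align}
This set is convex, because $\cosh l-\cosh\sigma\cos\psi$ is convex in the
strip. It is also symmetric about both axes. Hence it is the unit ball of a
norm $\|\cdot\|_K$ that is nondecreasing in $|l|$ and in $|\psi|$. The layers
add only $O(\int q\,d\tau)$ to $(\ln|\zeta|,\theta-\omega T)$, so the
triangle inequality gives
\BE
\|(L,\ \phi-\omega T)\|_K\le N+C\Lambda\qquad\mbox{at } r=R_N.\label{B1}
\EE

This bound is weak when the layers are thin. The main step of the analysis
is that it remains true with the number of interfaces replaced by the number
of quarter turns of the phase:
\BE
\|(L,\ \phi-\omega\tilde T)\|_K\le\frac{2\phi}{\pi}+C\Lambda
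\qquad\mbox{for all } r\ge R_1.\label{B2}
\EE
Here $\tilde T=\int\kappa\,d\tau$ with
$\kappa=(z+z^{-1})/(2\cosh\sigma)\le1$. Thus $\tilde T$ does not depend on
$\omega$, and it equals $T$ for a coating made of the two extreme fluids.

To derive Eq.~(\ref{B2}) we use a switching argument of the kind familiar
from extremal problems for Hill's equation \cite{Krein,Rahn}. Take any
$(\alpha,\beta)$ such that $\alpha l+\beta\psi\le1$ on $K$. These pairs form
a bounded set. Define
\BE
f_\pm(\phi)=\frac{\alpha(z^{-1}-z)\sin\phi\cos\phi-\beta}
{z^{-1}\cos^2\phi+z\sin^2\phi}\bigg|_{z=e^{\pm\sigma}},\qquad
f=\max(f_+,f_-).
\EE
The inequality
$$\alpha(z^{-1}-z)\sin\phi\cos\phi-\beta\kappa\le
f(\phi)\,(z^{-1}\cos^2\phi+z\sin^2\phi)$$
holds at $z=e^{\pm\sigma}$, and it is linear and homogeneous in
$(z,z^{-1})$. It therefore holds for all intermediate $z$. By
Eqs.~(\ref{L}) and (\ref{phi}),
\BE
\alpha\dot L+\beta(\dot\phi-\omega\kappa)\le(f+\beta)\dot\phi+Cq.\label{cal}
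\EE

It remains to show that the integral of $f+\beta$ over each quadrant is at
most 1. The difference $f_+-f_-$ has the sign of
$-(\alpha\cosh\sigma\sin2\phi+\beta\cos2\phi)$, which changes at most once
inside a quadrant. Consider the planar stack ($q=0$) that uses, at each
$\phi$, the fluid with the larger $f_\pm$. It consists of two layers, $z$
followed by $1/z$, one of which may be empty, and it makes (\ref{cal}) an
equality. The integral is thus
$\alpha\,\Delta L+\beta(\pi/2-\omega\,\Delta\tau)$ for this stack. The stack
carries $\xi$ from one axis to the next while $z$ is inverted, so
$|\zeta|/|\xi|$ has the same value at both ends. Hence $\Delta L=l$ and
$\pi/2-\omega\,\Delta\tau=\psi$, where $(l,\psi)\in K$ is the jump at its
single interface. The integral equals $\alpha l+\beta\psi\le1$. Integrating
(\ref{cal}) and maximizing over $(\alpha,\beta)$ gives Eq.~(\ref{B2}).

\medskip\noindent{\it Counting the modes.}
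Consider any coating, finite or infinite. By the Weyl--Titchmarsh expansion
theorem \cite{Weid}, there is a measure $\mu$ on $\omega\ge0$ such that
$f\mapsto\hat f(\omega)=\int fuw\,dr$ is unitary from $L^2(w\,dr)$ onto
$L^2(d\mu)$ and turns $H$ into multiplication by $\omega^2$. We need three
properties of $\mu$.

(1) For the structure with $N$ interfaces, the usual normalization of
standing waves gives $d\mu=(2Z_0/\pi)|\zeta(\infty)|^{-2}d\omega$. By
Eq.~(\ref{TR}),
\BE
\mu([a,b])\asymp\int_a^b\TR_N^2\,d\omega.\label{mu}
\EE

(2) For all $r\ge R_1$,
\BE
\int_a^b|\xi(r,\omega)|^2\,d\mu(\omega)\le C.\label{local}
\EE
To see this, let $\hat f$ have unit norm and be supported in $[a,b]$. Then
$\|f\|$, $\|Hf\|$ and $\langle f,Hf\rangle=\int r^{d-1}|f'|^2\rho^{-1}dr$ are
bounded. So the functions $r^\nu f$ and $r^\nu f'/\rho$, and their
derivatives, are bounded in $L^2(r,r+R_1)$. Their values at $r$ are then
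bounded as well. These values are $\int\hat fX\,d\mu$ and
$-Z_0^{-1}\int\hat f\omega Y\,d\mu$. Maximizing over $\hat f$ gives
Eq.~(\ref{local}).

(3) The phases at two frequencies can drift apart only if there are modes
between them. We follow the Wronskian argument of Gesztesy, Simon and Teschl
\cite{GST}. With subscripts denoting the frequency, let
$$W=r^{d-1}(u_a'u_b-u_au_b')/\rho=(bX_aY_b-aX_bY_a)/Z_0.$$
This vanishes whenever the arguments of $X_b+ibY_b$ and $X_a+iaY_a$ differ by
a multiple of $\pi$. Those arguments lie in the same quadrants as $\phi_b$
and $\phi_a$. Therefore
\BE
|\phi_b(r)-\phi_a(r)|\le\pi\,\#\{\mbox{zeros of $W$ in }[R_1,r]\}+C.
\label{zeros}
\EE
At a zero $r_j>0$ of $W$, some combination $u_a-\beta_ju_b$ vanishes together
with its flux. Cut off beyond $r_j$, it gives a function $\chi_j$ in the
domain of $H$, and different zeros give linearly independent functions. Since
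$W(0)=0$ and $W'=(b^2-a^2)wu_au_b$, the functions $u_a$ and $u_b$ are
orthogonal between any two zeros of $W$. Every linear combination $\chi$ of
the $\chi_j$ thus satisfies
\BE
\|(H-\bar\omega^2)\chi\|=\delta\|\chi\|,\qquad
\bar\omega^2=\frac{a^2+b^2}2,\quad\delta=\frac{b^2-a^2}2.\label{trial}
\EE
As $|\omega^2-\bar\omega^2|>\delta$ outside $[a,b]$, the transform
$\hat\chi$ cannot vanish on the band unless $\chi=0$. Consequently, if $\mu$
is carried by $n$ points in $[a,b]$, then $W$ has at most $n$ positive zeros.

\section{\small \bf ANALYTICAL RESULTS}

We begin with the periodic case. The quarter-wave coating tuned to
$\omega_0$ has alternating impedances $Z_+$ and $Z_-$, and the travel time
through each layer is $\pi/(2\omega_0)$. Its planar attenuation is well known
\cite{Yeh}, and we only have to check that curvature does not change it.

\res{1} {\it For the quarter-wave coating,
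$\lambda(\omega)=\Gamma(\omega/\omega_0-1)$ at all but finitely many
frequencies of any closed band inside $|\omega/\omega_0-1|<\eta_c$.}

\pf By Eqs.~(\ref{layer}) and (\ref{jump}), the $j$th period acts on $(x,y)$
by a matrix $M(\omega)+O(1/j)$. Here $\det M=1$ and
${\rm tr}\,M=2-4\cosh^2\sigma\sin^2(\pi\omega/2\omega_0)=-2\cosh2\Gamma$, so
the eigenvalues are $-e^{\pm2\Gamma}$. Let $v_\pm$ be the components along
the eigenvectors. Beyond some period $j_0$, the same for the whole band, the
cone $|v_+|\ge|v_-|$ is mapped into itself. If the solution lies in this cone
at some $j\ge j_0$, then $v_-/v_+\to0$ and the growth rate is $\Gamma$ per
interface. Otherwise $|v_-|$ dominates and shrinks by a fixed factor in each
period. In that case $u$ is a trapped mode, with an exponential bound that is
uniform over the band. If there were infinitely many such modes, a
subsequence would converge in $L^2(w\,dr)$ to a nonzero function, by
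dominated convergence. This is impossible, because the modes are
orthogonal.\done

Now let the layers be arranged in any way. We say that a coating
{\it blocks} the band $[a,b]$ if $\TR_N(\omega)\to0$ at all but finitely many
of its frequencies. Finitely many exceptions have to be allowed. Indeed, if
$W$ vanishes inside the cavity, then $\mu([a,b])>0$ for every coating, and
the next proof shows that $\TR_N$ fails to tend to zero at $\mu$-almost every
frequency.

\res{2} {\it Suppose that a coating blocks $[a,b]$. Then $\eta\le\eta_c$.
Moreover, for every large $N$ there are numbers $n_N$ and $\omega_N$, with
$n_N\to\infty$, such that
\BE
n_N\le N,\qquad \frac{\pi n_N}{2\omega_N}\le T(R_N),
\EE
and, uniformly for $a\le\omega\le b$,
\BE
\ln\frac1{\TR_N(\omega)}\le
n_N\,\Gamma\Big(\frac\omega{\omega_N}-1\Big)+o(n_N).\label{dom}
\EE
Consequently, the largest rate that any coating can maintain at all but
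finitely many frequencies of the band is exactly $\Gamma(\eta)$. For
$\eta<\eta_c$ the shortest localization length is given by
\BE
\cosh\frac1{N_0}=\frac{Z_++Z_-}{2\sqrt{Z_+Z_-}}\,
\cos\Big(\frac\pi2\,\frac{b-a}{b+a}\Big).\label{main}
\EE}

The leading term in Eq.~(\ref{dom}) is the attenuation of a quarter-wave
coating with $n_N$ interfaces. That coating has no more interfaces and no
longer travel time than the given one.

\pf Let $\mu$ belong to the infinite coating. As in \cite{LS},
Eq.~(\ref{local}) and Fatou's lemma show that
$\liminf_N|\xi(R_N,\omega)|<\infty$ for $\mu$-almost every $\omega$. By
Eq.~(\ref{TR}), $\TR_N$ does not tend to zero at these frequencies. Hence
$\mu$ is carried by finitely many points in $[a,b]$. Property (3), applied to
each pair $(a,\omega)$, shows that $\phi_\omega-\phi_a$ is bounded uniformly
in $r$ and in $\omega\in[a,b]$. From here on the constants may depend on this
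bound.

Evaluate everything at $R_N$ and write $\phi=\phi_a$. Put
$n=n_N=\min(N,2\phi/\pi)$. Let $S=T$ if $n=N$ and $S=\tilde T$ otherwise, and
put $\omega_N=\phi/S$. Then $\pi n/(2\omega_N)\le S\le T$. Equation
(\ref{B1}) in the first case and Eq.~(\ref{B2}) in the second give
$$\big\|\big(L_\omega,\ \phi\,(1-\omega/\omega_N)\big)\big\|_K\le n+C\Lambda.$$
Since $\phi\ge\pi n/2$ and the norm is monotone,
\BE
\Big\|\Big(\frac{L_\omega}n,\ \frac\pi2\Big(1-\frac\omega{\omega_N}\Big)\Big)
\Big\|_K\le1+\frac{C\Lambda}n.\label{near}
\EE
Subtracting the phase components of Eq.~(\ref{B1}) at $a$ and at $b$ gives
$(b-a)T\le C(N+\Lambda)$, and so $R_N\le CN$. Together with
Eq.~(\ref{grow}) this yields $n\ge R_N/C-C$, and $\Lambda/n\to0$. The point
in Eq.~(\ref{near}) therefore lies within $o(1)$ of $K$. This proves
Eq.~(\ref{dom}), and also that $|\omega/\omega_N-1|\le\eta_c+o(1)$.

The identity $b(1-a/\omega_N)+a(b/\omega_N-1)=b-a$ shows that
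$|\omega/\omega_N-1|\ge\eta$ at one of the two edges. Hence $\eta\le\eta_c$
and $\min[\lambda(a),\lambda(b)]\le\Gamma(\eta)$. If
$\lambda\ge\lambda_0>0$ outside a finite set, apply this to sub-bands whose
edges avoid that set and approach $a$ and $b$. It follows that
$\lambda_0\le\Gamma(\eta)$. Result 1 with $\omega_0=(a+b)/2$ shows that the
value is attained when $\eta<\eta_c$.\done

A band with $\eta>\eta_c$ thus contains infinitely many frequencies at which
$\TR_N$ does not tend to zero. The next result shows that the failure also
affects the total power, even if the coating is redesigned for each $N$.

\res{3} {\it For every band, $\int_a^b\TR_N^2\,d\omega\le C$. If
$\eta>\eta_c$, then also
\BE
\int_a^b\TR_N^2(\omega)\,d\omega\ge\frac1C,\label{floor}
\EE
where $C$ is independent of the number and positions of the interfaces.}

\pf The upper bound follows from Eq.~(\ref{mu}) and from Eq.~(\ref{local})
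at $r=R_1$. For the lower bound choose $a<a'<b'<b$ with relative half-width
$\eta'>\eta_c$. Write $\phi=\phi_{a'}$ and $D=|\phi_{b'}-\phi_{a'}|$.
Equation (\ref{B2}) gives
$$\phi-a'\tilde T\le\eta_c\phi+C\Lambda,\qquad
b'\tilde T-\phi\le\eta_c\phi+C(\Lambda+D).$$
Eliminating $\tilde T$, we find $(\eta'-\eta_c)\phi\le C(\Lambda+D)$. By
Eq.~(\ref{grow}), $D\ge r/C-C$. By Eq.~(\ref{zeros}), the Wronskian of
$u_{a'}$ and $u_{b'}$ then has a zero below a radius $R_*$ that does not
depend on the coating.

Let $\chi$ be the corresponding function, with $\|\chi\|=1$, and let
$\bar\omega$ and $\delta$ refer to $[a',b']$. Outside $[a,b]$ we have
$|\omega^2-\bar\omega^2|\ge\delta_1$, where
$\delta_1=\min(\bar\omega^2-a^2,\,b^2-\bar\omega^2)>\delta$. Equation
(\ref{trial}) and the Schwarz inequality give
\BE
1-\frac{\delta^2}{\delta_1^2}\le\int_a^b|\hat\chi|^2d\mu\le
\mu([a,b])\max_{a\le\omega\le b}\int_0^{R_*}u^2w\,dr.
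\EE
The last integral is bounded independently of the coating, because
$\dot L\le\omega\sinh\sigma+q$. Equation (\ref{mu}) completes the
proof.\done

Wider bands can therefore be covered only if infinitely many exceptional
frequencies are tolerated. We now allow a set of zero measure and ask again
for the best rate. Put
\BE
\gamma=\ln\cosh\sigma=\ln\frac{Z_++Z_-}{2\sqrt{Z_+Z_-}}.
\EE

\res{4} {\it For every coating, $\lambda\ge0$ almost everywhere, and for
every $s>0$
\BE
\frac{2s}\pi\int_0^\infty\frac{\lambda(\omega)}{\omega^2+s^2}\,d\omega
\le\gamma.\label{sum}
\EE
If $\lambda\ge\lambda_0$ almost everywhere in $[a,b]$, then
\BE
\lambda_0\le\frac{\pi\gamma}{2\arcsin\eta}.\label{band}
\EE
If this holds on the whole spectrum, then $\lambda_0\le\gamma$.}

\pf By Result 3, $\sum_NN^{-2}\TR_N^2$ is integrable over each band. Thus
$\TR_N=o(N)$, and $\lambda\ge0$, almost everywhere.

Let $E(\omega)=x-iy$ just inside $R_N$. This is an entire function of
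exponential type. On the real axis $|E|=|\zeta|$ is even and bounded. For
complex $\omega$, Eq.~(\ref{XY}), which also holds in the cavity, gives
$$\frac{d}{d\tau}{\rm Im}(\bar XY)=(|x|^2+|y|^2)\,{\rm Im}\,\omega.$$
Since $\bar XY$ vanishes at the origin,
$|E|^2=|x|^2+|y|^2+2\,{\rm Im}(\bar XY)>0$ for ${\rm Im}\,\omega\ge0$. An
entire function of exponential type that is bounded on the real axis and has
no zeros in the upper half-plane has the Poisson representation \cite{Boas}
\BE
\ln|E(is)|=sT_0+\frac{2s}\pi\int_0^\infty
\frac{\ln|E(\omega)|}{\omega^2+s^2}\,d\omega,\qquad
T_0=\lim_{s\to\infty}\frac{\ln|E(is)|}s.\label{poisson}
\EE

At $\omega=is$ we have $y=iv$ with $x,v>0$. Put $x/v=e^{2m}$, so that
$E=2\sqrt{xv}\cosh m$. The quantities $xv$ and $m+\frac12\ln z$ are continuous
at the interfaces. Inside the layers
\BE
\dot m=q-s\sinh2m,\qquad
\frac{d}{d\tau}\ln\sqrt{xv}=s+2s\sinh^2m.\label{imag}
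\EE
The value of $xv$ at $R_1$ grows with $s$ for large $s$, so the second
equation shows that $T_0\ge T$.

Now fix $s$. When $|m+\frac12\ln z|>\sigma/2+\epsilon$, the first equation
drives this quantity toward zero at a speed bounded below, once $q$ is small
enough. Therefore $\limsup_{r\to\infty}|m|\le\sigma$. It follows that
$\ln E(is)=sT+J+O(1)$, where
$$J=\int2s\sinh^2m\,d\tau=\int(q-\dot m)\tanh m\,d\tau,$$
the integrals being taken layer by layer. The term containing $\dot m$
contributes $\ln\cosh m_{\rm start}-\ln\cosh m_{\rm end}\le\gamma+o(1)$ per
layer. For the other term, use
$q\tanh m\le2\epsilon s\sinh^2m+q^2/(8\epsilon s)$ and
$\int q^2d\tau<\infty$. We obtain $(1-\epsilon)J\le N\gamma+o(N)$ for each
$\epsilon>0$. Equation (\ref{poisson}) now gives
\BE
\limsup_{N\to\infty}\frac{2s}\pi\int_0^\infty
\frac{N^{-1}\ln|\zeta(R_N,\omega)|}{\omega^2+s^2}\,d\omega\le\gamma.
\EE

To pass to the limit we need a lower bound valid for all $\omega>0$. Choose
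units in which $R_1$ and the sound speed in the cavity equal 1. The Bessel
solution in the cavity gives $|\xi(R_1)|\ge(1+\omega)^{-\nu}/C$. Each
interface lowers $\ln|\zeta|$ by at most $\sigma$. The layers in $r<1/\omega$
lower it by at most $\int q\,d\tau\le\nu|\ln\omega|$ in total, and each
remaining layer by at most a constant, by Eq.~(\ref{layer}). Hence
$N^{-1}\ln|\zeta|\ge-C(1+|\ln\omega|)$ with $C$ independent of $\omega$, and
Fatou's lemma yields Eq.~(\ref{sum}). For $s=\sqrt{ab}$ the Poisson weight of
$[a,b]$ is $(2/\pi)\arcsin\eta$, which gives Eq.~(\ref{band}). The weight of
the whole spectrum is 1.\done

The value $\gamma$ is the rate of a planar stack with uniformly random phases
\cite{ATAF,BK}. Result 4 shows that no correlation or optimization of the
thicknesses can raise it over the whole spectrum. The phase averaging of
those papers can be adapted to give a single curved structure that reaches
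the bound.

\res{5} {\it Let the impedances alternate between $Z_+$ and $Z_-$. Let the
travel times $\tau_j$ of the layers be independent and uniform in
$[t_j,2t_j]$, where $t_j\to\infty$ arbitrarily slowly. With probability one,
$N^{-1}\ln(1/\TR_N)\to\gamma$ at almost every $\omega>0$. Hence $1/\gamma$ is
exactly the shortest localization length that can hold at almost every
frequency.}

\pf Fix $\omega$. Since $R_j\ge j/C$, Eq.~(\ref{layer}) shows that the layers
contribute $O(\ln N)$ to $\ln|\zeta|$. The gain $l(\theta)$ in
Eq.~(\ref{jump}) is smooth and $\pi$-periodic. Its mean is $\ln\cosh\sigma$ by
Jensen's formula. The phase at the end of layer $j$ is the phase at its start
plus $\omega\tau_j+O(1/j)$. Given the earlier layers, the expected gain at
the next interface is therefore $\gamma+O(1/t_j)+O(1/j)$. The deviations from
these conditional means are bounded martingale differences, so their average
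tends to zero almost surely. Fubini's theorem then gives the statement for
almost all $\omega$ at once.\done

Table~\ref{t1} evaluates the formulas for the materials of \cite{YL}. There
the density and sound speed contrasts both equal 2, so $\sigma=\ln2$ and
$\eta_c=0.410$. The lower limits in the last row combine Eq.~(\ref{band})
with $\lambda\le\sigma$, which follows from Eqs.~(\ref{layer}) and
(\ref{jump}). The upper limits come from Results 1 and 5.

\begin{table}[hbt]
\caption{\label{t1} Shortest localization length $N_0$ on a band $[a,b]$ for
$Z_+/Z_-=4$, according to the set of frequencies that may be excepted. A dash
means that the band cannot be blocked.}
\begin{center}\small
\begin{tabular}{lcccccc}\hline\hline
$b/a$ & $\to1$ & $8/5.5$ & 2 & 10 & 100 & $\infty$\\ \hline
Finite set & 1.44 & 1.62 & 2.48 & --- & --- & ---\\
Zero measure & 1.44 & 1.44--1.62 & 1.44--2.48 & 2.73--4.48 & 3.91--4.48 & 4.48\\
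\hline
\end{tabular}
\end{center}
\end{table}

The comparison with \cite{YL} shows the following. (1) On the band
$5.5\le kR_1\le8$, the best random structure tabulated there has $N_0=7.7$ at
the lower edge. The optimum $N_0=1.62$ needs almost five times fewer
interfaces for the same worst-case inhibition. (2) Those random structures
have a bounded mean spacing. Equation (\ref{L}) then gives
$\lambda\le\omega\sinh\sigma\,\limsup_NT(R_N)/N$, so their localization length
diverges at low frequency. The structure of Result 5 has $N_0=4.48$ at almost
every frequency, at the price of layers that grow slowly thicker. (3) For
$b/a>2.39$ the power integrated over the band does not tend to zero for any
realization, at any level of randomness. (4) None of the optimal lengths
depends on $d$ or on the fluid in the cavity.

Finally, Eq.~(\ref{floor}) is consistent with exponential decay at a fixed
frequency, which is what the computations of \cite{YL} test. For the
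structure of Result 5 the radiation decays at almost every frequency while
its integral over a wide band stays of order one. The power must therefore
collect in peaks that grow higher and narrower as layers are added.
Exceptional frequencies of this kind are known for random matrix products
\cite{GK}, and conservation of the emission over the entire spectrum is
familiar from optical sum rules \cite{BL}. Results 2 and 3 locate the exact
bandwidth beyond which no layering can avoid them.

\section{\small \bf SUMMARY}

We have found the limits of the inhibition of radiation by spherical and
cylindrical coatings of bounded impedance contrast. On a band with
$\eta<\eta_c$, quarter-wave layers are optimal among all coatings that block
the band, and the shortest localization length is given by Eq.~(\ref{main}).
On a band with $\eta>\eta_c$, the integrated power has a positive lower bound
that additional layers cannot remove. If a set of frequencies of zero measure
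is disregarded, the best length over the whole spectrum is
$1/\ln\cosh\sigma$, and random layers attain it. Periodic coatings are thus
suited to sources with a continuous spectrum in a limited band, and random
coatings to pure tones whose frequency is not known in advance.

The analysis is restricted to lossless fluids and a source at the center.
The rates refer to adding layers to one fixed sequence, as in \cite{YL},
whereas Result 3 applies to every finite structure. On a finite band with
exceptions of zero measure we have only the two-sided bounds of
Table~\ref{t1}, and the exact optimum in that case remains open.

\end{document}
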